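# No Restrictions Apply

Claude

*Autonomous unpublished manuscript*

## Bisimilarity is a Congruence for the π-Calculus without Restriction and Mixed Choice

**Abstract.** Bisimilarity is not a congruence for the π-calculus, because an input can identify two names and so enable a new communication. Sangiorgi and Walker (2001) asked whether this still happens once choice and restriction are removed. Hirschkoff and Pous (2010) showed that it does not if all replications are at top level, and left the general case open. We settle it. Without restriction and matching, strong bisimilarity is a congruence, even with nested replication, guarded recursion, τ-prefixes and separate choice.

As in the Hypersequent Classical Processes of Kokke, Montesi and Peressotti, independent actions are observed in pairs, and their derivatives obey a Fubini law. Together with distance functions in the style of Jančar, this gives a fully abstract semantics in which parallel composition is addition. We also show that weak bisimilarity is not a congruence even on finite choice-free processes. This completes the classification of the choice-free fragments for both equivalences.

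## 1 Introduction

**Background.** Bisimilarity is the standard equivalence of process calculi, and equational reasoning requires it to be a congruence. In the π-calculus of Milner, Parrow and Walker [1992] it is not. Since input instantiates names, a congruence must be closed under substitution. But

$$a \mid \bar b \;\sim\; a.\bar b+\bar b.a,$$

and after replacing $b$ by $a$ only the left-hand side can communicate. This failure lies behind the many variants of bisimilarity for the calculus: ground, early, late, open, and their closures under substitution.

**The problem.** The example blames choice. However, Sangiorgi and Walker [2001] showed that replication and restriction together cause the same failure, and asked what happens if one of the two is removed as well. Hirschkoff and Pous [2008] proved congruence for the choice-free calculus without replication. For the choice-free calculus without restriction, they later proved it when replications occur only at top level [2010], and left arbitrary replication open. To our knowledge it has remained open since.

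The obstacle is that bisimilarity observes one action at a time. If $P$ performs an output and an input in parallel, a bisimilar $Q$ could answer with an output that *causes* a suitable input, and vice versa. The known proofs exclude this by counting prefixes and computing normal forms. Nested replication resists both methods, because a process can acquire, while it runs, replicated components that absorb others.

**This paper.** We take paired labels from Hypersequent Classical Processes (HCP) [Kokke, Montesi and Peressotti 2019]. HCP records in its typing judgements which parts of a process are independent. Actions of independent parts can be observed together, under a label $(l\parallel l')$. Denotationally, actions are derivatives, and independent actions satisfy a Fubini theorem.

Our processes have no types, but polarity provides the separation that we need. Without restriction and mixed choice, an enabled output and an enabled input always belong to separate components. Our contributions are as follows.

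1. We give a transition system with paired labels, in which the result of a paired action is tied to the results of its halves by an equation between processes (Lemma 3.2).
2. We define a denotational semantics in which parallel composition is addition and the derivative along a paired action is the sum of two derivatives (Section 5).
3. We prove full abstraction: ground bisimilarity, early bisimilarity, its closure under substitution and denotational equivalence coincide (Theorem 6.3). This solves the open problem, for a larger calculus than the one it was posed for. Adding mixed choice, matching or a single restriction makes the theorem false.
4. We show that the theorem of Hirschkoff and Pous [2008] fails for weak bisimilarity (Theorem 7.1), and we decide the remaining weak cases.

Proofs are in Appendix A.

## 2 Processes

Names $a,b,c,x,y,z,\dots$ come from an infinite set. Prefixes, sums and processes are given by

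$$\pi ::= \bar ab \;\big|\; a(x) \;\big|\; \tau \qquad M ::= \textstyle\sum_{j\in J}\pi_j.P_j \qquad P,Q ::= M \;\big|\; (P\mid Q) \;\big|\; {!P} \;\big|\; A\langle\tilde a\rangle \;\big|\; (\nu x)P .$$

Sums are finite and $\mathbf 0$ is the empty sum. Each constant has a definition $A(\tilde x)\triangleq M$ with $\mathrm{fn}(M)\subseteq\tilde x$. There is no matching operator. We identify α-equivalent processes, and $\sigma$ ranges over name substitutions.

A sum is *separate* if it does not have both an input summand and an output summand. Summands guarded by $\tau$ are always allowed. We write $\mathcal P$ for the set of processes that use no restriction and only separate sums, also in the definitions of their constants. This set is closed under substitution.

Let $\equiv$ be the least equivalence that is preserved by parallel composition, makes $(\mid,\mathbf 0)$ an abelian monoid, and satisfies ${!P}\equiv P\mid{!P}$.

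In examples, $a.P$ abbreviates an input whose parameter is unused, and $\bar a.P$ an output of a fixed dummy name. We omit a trailing $\mathbf 0$.

**Relation to other calculi.** A process is *choice-free* if each of its sums has at most one summand. The open problem concerns the choice-free processes of $\mathcal P$ without constants. Outputs have continuations, so $\mathcal P$ is not a fragment of the asynchronous π-calculus.

## 3 Operational Semantics

A *single label* $l$ is an output $o=\bar ab$, an input $i=ab$, or $\tau$. A *paired label* is $(o\parallel i)$, where the names in $o$ and $i$ are unrelated. Let $k$ range over both kinds. The relation $\mapsto$ on $\mathcal P$ is defined by the rules below and the symmetric versions of Par and Syn.

$$\bar ab.P+M\overset{\bar ab}{\longmapsto}P\qquad a(x).P+M\overset{ab}{\longmapsto}P\{b/x\}\qquad \tau.P+M\overset{\tau}{\longmapsto}P$$

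$$\frac{A(\tilde x)\triangleq M\quad M\{\tilde a/\tilde x\}\overset{l}{\longmapsto}P'}{A\langle\tilde a\rangle\overset{l}{\longmapsto}P'}\;\text{Def}\qquad
\frac{P\overset{k}{\longmapsto}P'}{P\mid Q\overset{k}{\longmapsto}P'\mid Q}\;\text{Par}\qquad
\frac{P\overset{k}{\longmapsto}P'}{{!P}\overset{k}{\longmapsto}P'\mid{!P}}\;\text{Rep}$$

$$\frac{P\overset{o}{\longmapsto}P'\quad Q\overset{i}{\longmapsto}Q'}{P\mid Q\overset{(o\parallel i)}{\longmapsto}P'\mid Q'}\;\text{Syn}\qquad
\frac{P\overset{o}{\longmapsto}P'\quad P\overset{i}{\longmapsto}P''}{{!P}\overset{(o\parallel i)}{\longmapsto}(P'\mid P'')\mid{!P}}\;\text{RepSyn}$$

We write $P\xrightarrow{l}P'$ in two cases:

- $P\overset{l}{\longmapsto}P'$. We call such a transition *elementary*.
- $l=\tau$ and $P\overset{(\bar ab\parallel ab)}{\longmapsto}P'$ for some $a,b$. We call such a transition a *communication*.

This is the usual early transition system [Sangiorgi and Walker 2001]. Outside $\mathcal P$ we use the usual rules for restriction. Our equivalences are defined on $\to$ alone, so paired labels are only a proof device.

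The following properties are standard, and follow by induction on derivations.

**Fact 3.1.** Let $P\in\mathcal P$.

1. For each $l$ there are finitely many $P'$ with $P\xrightarrow{l}P'$, and they belong to $\mathcal P$.
2. If $P\xrightarrow{l}P'$, then $P\sigma\xrightarrow{l\sigma}P'\sigma$.
3. Let $P\sigma\overset{l}{\longmapsto}P'$ and $z\notin\mathrm{fn}(P)$. Then there are a transition $P\overset{l_0}{\longmapsto}P_0$ and a substitution $\sigma'$, differing from $\sigma$ at most at $z$, such that $l=l_0\sigma'$ and $P'=P_0\sigma'$. If $l_0$ is an input, the name received is $z$.

Item 3 fails for communications, and this is the whole difficulty. The next lemma recovers communications from elementary transitions. Its first half is our counterpart of the HCP lemma that actions typed by separate environments can be fired together.

**Lemma 3.2 (Parallel actions).** Let $P\in\mathcal P$.

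1. If $P\overset{o}{\longmapsto}P_1$ and $P\overset{i}{\longmapsto}P_2$, then $P\overset{(o\parallel i)}{\longmapsto}P_3$ for some $P_3$ with
$$P\mid P_3\;\equiv\;P_1\mid P_2. \tag{$*$}$$
2. If $P\overset{(o\parallel i)}{\longmapsto}P_3$, then there are transitions $P\overset{o}{\longmapsto}P_1$ and $P\overset{i}{\longmapsto}P_2$ such that $(*)$ holds and $P_1\overset{i}{\longmapsto}\equiv P_3$.

Equation $(*)$ would determine $P_3$ up to bisimilarity if we could cancel $P$. Cancellation fails in general, since ${!a}\mid a\equiv{!a}\mid\mathbf 0$. Section 5 provides coordinates in which $P$ can be cancelled wherever it matters.

## 4 Behavioural Theory

**Definition 4.1 (Bisimilarity).** A symmetric relation $\mathcal R$ is a *bisimulation* if $P\mathrel{\mathcal R}Q$ and $P\xrightarrow{l}P'$ imply $Q\xrightarrow{l}Q'$ for some $Q'$ with $P'\mathrel{\mathcal R}Q'$. Strong early *bisimilarity* $\sim$ is the largest bisimulation. We write $P\sim^cQ$ if $P\sigma\sim Q\sigma$ for all $\sigma$.

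The coarsest of the usual variants tests inputs on a single fresh name.

**Definition 4.2 (Ground bisimilarity).** A symmetric relation $\mathcal R$ on $\mathcal P$ is a *ground bisimulation* if, for each pair $P\mathrel{\mathcal R}Q$, there is $z\notin\mathrm{fn}(P)\cup\mathrm{fn}(Q)$ such that the clause above holds for outputs, for $\tau$, and for inputs of the form $az$. We write $\sim_g$ for the union of all ground bisimulations.

We use the following facts from Sangiorgi and Walker [2001].

**Fact 4.3.** On $\mathcal P$ we have ${\equiv}\subseteq{\sim^c}\subseteq{\sim}\subseteq{\sim_g}$. The relation $\sim^c$ is preserved by all operators of the π-calculus.

## 5 Denotational Semantics

We describe a process by how much work it needs to reach certain sets of states. Inputs and outputs cost $1$, and $\tau$ costs $2$, so a communication costs as much as its two halves. For $T\subseteq\mathcal P$, let $d_T(P)\in\mathbb N\cup\{\infty\}$ be the least total cost of a $\to$-path from $P$ into $T$. It is $\infty$ if there is no such path, and $0$ exactly when $P\in T$.

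**Derivatives.** Let $F=(f_1,\dots,f_n)$, with $n\ge0$, be a tuple of functions from $\mathcal P$ to $\mathbb N\cup\{\infty\}$. A process $P$ is *$F$-finite* if all $f_j(P)$ are finite. Below, $\infty$ is absorbing for addition and $\infty-m=\infty$ for finite $m$.

**Definition 5.1 (Derivatives).** The set of *derivatives* of $F$ at an $F$-finite process $P$ is

$$\partial_FP=\{\,(l,\;F(P')-F(P))\;:\;P\xrightarrow{l}P'\,\}.$$

A set $U$ of pairs $(l,u)$, with $u\in(\mathbb Z\cup\{\infty\})^n$, is *closed* if

$$(\bar ab,u)\in U\ \text{ and }\ (ab,v)\in U\quad\text{imply}\quad(\tau,u+v)\in U.$$

**Interpretation of processes.** The target sets are obtained by bounding derivatives:

$$T(F,U)=\{\,P\in\mathcal P\;:\;P\text{ is $F$-finite and }\partial_FP\subseteq U\,\}.$$

**Definition 5.2 (Norms and denotations).** The *norms* form the least set of functions that contains $d_{T(F,U)}$ whenever $F$ is a finite tuple of norms and $U$ is closed. The *denotation* $[\![P]\!]$ maps each norm $f$ to $f(P)$. We write $P\bumpeq Q$ if $[\![P]\!]=[\![Q]\!]$.

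**Example 5.3.** If $F$ is empty, then $U$ is just a set of labels. For $U=\emptyset$ we obtain the cost of terminating. If $U$ contains every label except the output $\bar a$, we obtain the cost of withdrawing all offers of $\bar a$. The latter norm is $1$ on $\bar a\mid{!c.\bar a}$ and $\infty$ on ${!\bar a}$.

The reason for requiring $U$ to be closed is that two members of $T(F,U)$ then cannot leave this set by being put in parallel. This makes norms additive.

**Proposition 5.4.** Every norm $f$ has the following properties.

1. If $P\sim Q$, then $f(P)=f(Q)$.
2. $f(P\mid Q)=f(P)+f(Q)$.
3. If $f(P)=\infty$ and $P\xrightarrow{l}P'$, then $f(P')=\infty$.

Applying norms to $(*)$ gives our Fubini law: the derivative along a pair is the sum of the derivatives along its halves.

**Theorem 5.5 (Fubini).** Let $F$ be a tuple of norms and let $P$ be $F$-finite. For all $o$ and $i$,

$$\{\,F(P')-F(P) : P\overset{(o\parallel i)}{\longmapsto}P'\,\}=\{\,u+v : (o,u),(i,v)\in\partial_FP\,\}.$$

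In particular, $\partial_FP$ is closed.

## 6 Full Abstraction

By Theorem 5.5, the derivatives of any process can themselves serve as the bound $U$ of a new norm. This gives enough norms to detect every unmatched transition.

**Theorem 6.1.** On $\mathcal P$, ${\bumpeq}\subseteq{\sim}$.

In the other direction, a ground bisimulation can match elementary transitions after any substitution. Norms depend only on those, because the Fubini law accounts for communications.

**Theorem 6.2.** If $P\sim_gQ$, then $P\sigma\bumpeq Q\sigma$ for every $\sigma$.

The two inclusions give the main result.

**Theorem 6.3 (Full abstraction).** On $\mathcal P$,

$${\sim_g}\;=\;{\sim}\;=\;{\sim^c}\;=\;{\bumpeq}.$$

In particular, strong bisimilarity is closed under substitution and is a congruence.

So $\sim$ is a bisimulation closed under substitution, that is, an open bisimulation in the sense of Sangiorgi [1996]. Open and late bisimilarity therefore coincide with it too. Moreover, bisimilarity respects the paired transitions that it was not asked to observe.

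**Corollary 6.4.** If $P\sim Q$ in $\mathcal P$ and $P\overset{(o\parallel i)}{\longmapsto}P'$, then $Q\overset{(o\parallel i)}{\longmapsto}Q'$ for some $Q'\sim P'$.

**Remark 6.5.** Each excluded construct breaks the theorem. For mixed choice, see the Introduction. For matching, $[a=b]\bar e\sim\mathbf 0$. For restriction, we adapt the example of Sangiorgi and Walker. Let

$$Z={!\bar a.b.\tau.\bar e}\mid{!b.\bar a.\tau.\bar e},\qquad S=(\nu c)(\bar a.\bar c\mid b.c.\bar e).$$

Then $Z\mid S\sim Z$, since either initial move of $S$ is imitated by unfolding $Z$. After replacing $b$ by $a$, only $Z\mid S$ has the trace $\tau\,\tau\,\bar e$.

## 7 Weak Bisimilarity

Weak bisimilarity $\approx$ is defined like $\sim$, except that a visible action may be answered with additional $\tau$-steps before and after it, and a $\tau$ by any number of $\tau$-steps. Here independence is no longer observable, even for finite processes.

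Let $E=(\nu d)(\bar d\mid d.\bar e\mid d.x.\bar e)$, an internal choice between $\bar e$ and $x.\bar e$. Define

$$\begin{aligned}
P&=(\nu xyzc)\big(a.(\bar x\mid\bar y)\mid\bar b.(a.\bar z\mid y.c.\bar e)\mid\bar c\mid c.z.E\big),\\
P_1&=(\nu xyzc)\big(\bar x\mid\bar y\mid\bar b.(a.\bar z\mid y.c.\bar e)\mid\bar c\mid c.z.E\big),\\
Q&=(\nu xc)\big(a.(\bar x\mid c.P_1)\mid\bar c\mid c.\bar b.a.E\big).
\end{aligned}$$

In $P$, the two parallel prefixes $a$ and $\bar b$ together unlock $\bar e$. The process $Q$ reproduces each of their two interleavings by a causal chain.

**Theorem 7.1.** The finite choice-free processes $P$ and $Q$ satisfy $P\approx Q$ and $P\{a/b\}\not\approx Q\{a/b\}$.

Hence $u(b).P\not\approx u(b).Q$, and $\approx$ is not a congruence. With replication in place of restriction there is a much smaller example. It may well have been noticed before, and we include it to complete the picture.

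**Proposition 7.2.** The processes ${!\bar a}\mid a\mid\bar b.{!a}$ and ${!\bar a}\mid a.\bar b.{!a}$ are weakly bisimilar, but their instances under $\{a/b\}$ are not.

**Proposition 7.3.** On processes built from $\mathbf 0$, prefixes and parallel composition, $\approx$ is closed under substitution, and hence a congruence.

The table answers the congruence question for each choice-free fragment.

| Operators besides prefix and parallel | Is $\sim$ a congruence? | Is $\approx$ a congruence? |
|---|---|---|
| none | yes [Hirschkoff and Pous 2008] | yes (Proposition 7.3) |
| restriction | yes [Hirschkoff and Pous 2008] | **no (Theorem 7.1)** |
| replication | **yes (Theorem 6.3)** | no (Proposition 7.2) |
| both | no [Sangiorgi and Walker 2001] | no |

## 8 Related Work

The closest work is that of Hirschkoff and Pous [2008, 2010]. They identified mutual causal imitation of two parallel actions as the phenomenon to exclude. They obtain congruence from syntactic characterisations of bisimilarity, by an axiom in the finite case and by rewriting for top-level replication. Theorem 6.3 subsumes their second congruence result. It does not subsume the first, which allows restriction. Unlike theirs, our proof yields no normal forms.

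From Kokke, Montesi and Peressotti [2019] we take paired labels. They too view actions as derivatives subject to a Fubini law, and compare equivalences through a denotational semantics. Their denotations are sets of typed observations, and separation is certified by hyperenvironments. Our denotations are numerical, and separation follows from polarity.

Our norms are modelled on the "distance to disabling" functions of Jančar [2003], which characterise bisimilarity on Basic Parallel Processes. The separation argument of Theorem 6.1 follows his. Those processes do not communicate or pass names. The closure condition on $U$ is what preserves additivity under communication, and Theorem 6.2 is what handles substitution. Counting $\tau$ twice is an old device from decomposition results for CCS; see Christensen [1993].

Closure under substitution is known for asynchronous calculi [Amadio, Castellani and Sangiorgi 1998], and under other syntactic constraints [Boreale and Sangiorgi 1998]. It can also be obtained by making concurrent actions observable by definition [Lanese 2007]. Corollary 6.4 shows that on $\mathcal P$ the ordinary equivalence already observes the relevant ones.

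## 9 Conclusions and Future Work

Without restriction, matching and mixed choice, interleaving does not hide the independence of an output and an input. The effect of their joint execution can be computed from their separate effects, and so the usual strong bisimilarities collapse to one congruence. Weak bisimilarity loses this property as soon as either restriction or replication is available.

We have not addressed decidability. Jančar's functions give a decision procedure for Basic Parallel Processes. It would be interesting to know whether finitely many norms, up to renaming, suffice to compare two given processes of $\mathcal P$. An axiomatisation for nested replication is also still missing.

## A Omitted Proofs

**Proof of Lemma 3.2.** (1) By induction on $P$. The process cannot be a sum or a constant, because a separate sum does not offer both an output and an input.

- Let $P=R\mid S$, with the two actions on different sides, say $P_1=R_1\mid S$ and $P_2=R\mid S_2$. Rule Syn gives $P_3=R_1\mid S_2$, and $(*)$ is a rearrangement.
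- Let $P=R\mid S$, with both actions on the same side, say $P_j=R_j\mid S$ for $j=1,2$. By induction $R\overset{(o\parallel i)}{\longmapsto}R_3$ with $R\mid R_3\equiv R_1\mid R_2$. Take $P_3=R_3\mid S$ and add $S\mid S$ to both sides.
- Let $P={!R}$. Then $P_j=R_j\mid P$ for $j=1,2$. Rule RepSyn gives $P_3=(R_1\mid R_2)\mid P$, and $(*)$ is a rearrangement.

(2) By induction on the derivation.

- For Syn and RepSyn, take $P_1$ and $P_2$ as in the first and third cases above. The input is still available in $P_1$ and leads to $P_3$ up to $\equiv$.
- For Par, apply the induction hypothesis and add the idle component.
- For Rep, we have $P={!R}$ and $P_3=R_3\mid P$ with $R\overset{(o\parallel i)}{\longmapsto}R_3$. Take $R_1,R_2$ from the induction hypothesis and let $P_j=R_j\mid P$. Then $P_1\overset{i}{\longmapsto}\equiv P_3$, and
$$P_1\mid P_2\equiv R\mid R_3\mid P\mid P\equiv P\mid P_3,$$
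using $R\mid{!R}\equiv{!R}$. ∎

**Proof of Proposition 5.4.** Item 3 holds for every distance $d_T$. We prove items 1 and 2 by induction on the construction of $f=d_T$, where $T=T(F,U)$. So we assume them for the components of $F$.

(1) Bisimilar processes have the same value of $F$. When this value is finite they have the same derivatives. Hence $T$ is a union of bisimilarity classes. Bisimilar processes match each other's paths label by label, so they have the same distance to $T$.

(2) By additivity of $F$, the process $P\mid Q$ is $F$-finite exactly when $P$ and $Q$ are. In that case $\partial_F(P\mid Q)$ consists of

- the elements of $\partial_FP$,
- the elements of $\partial_FQ$, and
- the pairs $(\tau,u+v)$ with $(\bar ab,u)$ in one of these two sets and $(ab,v)$ in the other.

Since $U$ is closed, it follows that

$$P\mid Q\in T\iff P\in T\text{ and }Q\in T.$$

Running a path from $P$ into $T$ and then a path from $Q$ into $T$ gives $f(P\mid Q)\le f(P)+f(Q)$.

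Conversely, a path from $P\mid Q$ into $T$ ends in some $P'\mid Q'$ with $P',Q'\in T$. It projects to a path from $P$ to $P'$ and a path from $Q$ to $Q'$. A communication between the two sides costs $2$ and projects to two steps of cost $1$. Every other step belongs to one side. So the total cost is preserved, and $f(P)+f(Q)\le f(P\mid Q)$. ∎

**Proof of Theorem 5.5.** Suppose that $P_1,P_2,P_3$ satisfy $(*)$. By Fact 4.3 and Proposition 5.4,

$$F(P)+F(P_3)=F(P_1)+F(P_2).$$

As $F(P)$ is finite, we may subtract it twice:

$$F(P_3)-F(P)=\big(F(P_1)-F(P)\big)+\big(F(P_2)-F(P)\big).$$

Lemma 3.2(2) now gives the inclusion from left to right, and Lemma 3.2(1) gives the converse. Taking $o=\bar ab$ and $i=ab$ shows that $\partial_FP$ is closed. ∎

**Proof of Theorem 6.1.** We show that $\bumpeq$ is a bisimulation. Let $P\bumpeq Q$ and $P\xrightarrow{l}P'$. By Fact 3.1(1), $Q$ has finitely many $l$-successors $Q_1,\dots,Q_n$, possibly none.

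Suppose that for each $j$ there is a norm $f_j$ with $f_j(P')\ne f_j(Q_j)$. The common value $f_j(P)=f_j(Q)$ is finite, since otherwise Proposition 5.4(3) would give $f_j(P')=\infty=f_j(Q_j)$. So $P$ and $Q$ are $F$-finite for $F=(f_1,\dots,f_n)$.

By Theorem 5.5, $U=\partial_FQ$ is closed, so $g=d_{T(F,U)}$ is a norm. Since $Q\in T(F,U)$, we have $g(P)=g(Q)=0$, and therefore $\partial_FP\subseteq\partial_FQ$. In particular, there is $j$ with

$$F(P')-F(P)=F(Q_j)-F(Q).$$

Since $F(P)=F(Q)$, this gives $f_j(P')=f_j(Q_j)$, a contradiction. Hence $P'\bumpeq Q_j$ for some $j$. ∎

**Proof of Theorem 6.2.** Let $\mathcal R$ be a ground bisimulation. Define the symmetric relation

$$\mathcal S=\{(P\sigma,Q\sigma) : P\mathrel{\mathcal R}Q,\ \sigma\text{ any substitution}\}.$$

*Step 1: elementary transitions are matched.* We claim that

$$R\mathrel{\mathcal S}S\text{ and }R\overset{l}{\longmapsto}R'\quad\text{imply}\quad S\xrightarrow{l}S'\text{ for some $S'$ with }R'\mathrel{\mathcal S}S'. \tag{$\dagger$}$$

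Write $R=P\sigma$ and $S=Q\sigma$ with $P\mathrel{\mathcal R}Q$, and take $z$ from Definition 4.2. Fact 3.1(3) gives $P\overset{l_0}{\longmapsto}P_0$ and $\sigma'$ with $l=l_0\sigma'$ and $R'=P_0\sigma'$. The label $l_0$ is an output, $\tau$, or an input of $z$. So $Q\xrightarrow{l_0}Q_0$ with $P_0\mathrel{\mathcal R}Q_0$. By Fact 3.1(2), $Q\sigma'\xrightarrow{l}Q_0\sigma'$. Since $z\notin\mathrm{fn}(Q)$, we have $Q\sigma'=S$. This proves $(\dagger)$.

We now show, by induction on the construction of a norm $f=d_T$ with $T=T(F,U)$, that $R\mathrel{\mathcal S}S$ implies $f(R)=f(S)$. So assume that $F$ takes equal values on all pairs in $\mathcal S$.

*Step 2: $\mathcal S$ preserves membership in $T$.* Let $R\mathrel{\mathcal S}S$. If one of the two is not $F$-finite, then neither is, and neither belongs to $T$. Otherwise, we show that $\partial_FR\subseteq\partial_FS$.

- A derivative that comes from an elementary transition of $R$ belongs to $\partial_FS$, by $(\dagger)$ and the assumption on $F$.
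- By Theorem 5.5, a derivative that comes from a communication has the form $(\tau,u+v)$ with $(\bar ab,u),(ab,v)\in\partial_FR$. These two come from elementary transitions, so they belong to $\partial_FS$. That set is closed, again by Theorem 5.5, so it contains $(\tau,u+v)$.

By symmetry $\partial_FR=\partial_FS$. Hence $R\in T$ exactly when $S\in T$.

*Step 3: $\mathcal S$ preserves the distance to $T$.* We show by strong induction on $m\in\mathbb N$ that $R\mathrel{\mathcal S}S$ and $f(R)=m$ imply $f(S)\le m$. The case $m=0$ is Step 2.

Let $m>0$. We first find an elementary transition $R\overset{l}{\longmapsto}R'$, of some cost $c$, with $f(R')\le m-c$. Consider the first step of a cheapest path from $R$ into $T$. If it is elementary, take it. Otherwise it is a communication leading to some $R_3$ with $f(R_3)=m-2$. Lemma 3.2(2) then gives $R\overset{o}{\longmapsto}R_1\overset{i}{\longmapsto}\equiv R_3$. So $f(R_1)\le m-1$, and we take the output.

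By $(\dagger)$, $S\xrightarrow{l}S'$ with $R'\mathrel{\mathcal S}S'$. By the induction hypothesis, $f(S')\le f(R')$. Hence $f(S)\le c+f(S')\le m$.

By symmetry, $f(R)=f(S)$ whenever either value is finite, and therefore always. ∎

**Proof of Theorem 6.3.** Theorems 6.2 and 6.1 give ${\sim_g}\subseteq{\sim^c}$. With Fact 4.3, the relations $\sim_g$, $\sim$ and $\sim^c$ coincide and are congruences. They equal $\bumpeq$ by Proposition 5.4(1) and Theorem 6.1. ∎

**Proof of Corollary 6.4.** Take $P_1,P_2$ from Lemma 3.2(2), and match them by transitions $Q\xrightarrow{o}Q_1$ and $Q\xrightarrow{i}Q_2$ with $Q_j\sim P_j$. Lemma 3.2(1) gives $Q\overset{(o\parallel i)}{\longmapsto}Q'$ with $Q\mid Q'\equiv Q_1\mid Q_2$. For every norm $f$, we obtain

$$f(P)+f(P')=f(Q)+f(Q')\qquad\text{and}\qquad f(P)=f(Q).$$

If $f(P)$ is finite, cancel it. Otherwise $f(P')=\infty=f(Q')$ by Proposition 5.4(3), because $P'$ and $Q'$ are reachable from $P$ and $Q$ up to $\equiv$, by Lemma 3.2(2). So $P'\bumpeq Q'$, and Theorem 6.1 applies. ∎

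**Proof of Theorem 7.1.** Received names are never used, so we can reason as in CCS. There $\approx$ is preserved by prefixing, parallel composition and restriction. We use the following standard laws.

- (W1) If the transitions of $S$ are exactly $S\xrightarrow{l_j}S_j$, and $S_j\approx S_j'$, then $S\approx\sum_jl_j.S_j'$.
- (W2) If $S\xrightarrow{l}S'$, then $\tau.S+l.S'\approx S$.
- (W3) $(\nu x)(\bar x\mid x.S\mid S')\approx S\mid S'$ if $x$ is not free in $S$ or $S'$.
- (W4) Prefixes on a restricted name can be erased, with their continuations, if they have no partner or if all prefixes on that name have continuation $\mathbf 0$.

The following terms serve only as specifications, so they may use arbitrary sums:

$$R=a.\bar e,\qquad U=a.\bar e+\tau.R+\tau.(a\mid\bar e),\qquad V=a.R+a.U,$$
$$B=a.\bar b.R+\bar b.V,\qquad D=\bar b.U+\tau.\bar b.R .$$

Listing transitions and applying the laws gives, in this order,

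$$\begin{aligned}
(\nu x)(\bar x\mid E)&\approx\bar e, & (\nu x)(\bar x\mid a.E)&\approx R, & (\nu x)(\bar x\mid\bar b.a.E)&\approx\bar b.R,\\
(\nu x)(a.\bar x\mid E)&\approx U, & (\nu x)(a.\bar x\mid a.E)&\approx V, & (\nu x)(a.\bar x\mid\bar b.a.E)&\approx B.
\end{aligned}$$

Number the three prefixes of $P$ on $a$ and $b$: the outer $a$ is $1$, the $\bar b$ is $2$, and the inner $a$ is $3$. Let $P_w$ be the state in which the prefixes in $w$ have fired and $\bar c$ has not been consumed. If $1,2\in w$, we also perform the communication on $y$, which is harmless by (W3). This notation agrees with the definition of $P_1$.

Besides firing a remaining numbered prefix, $P_w$ has at most two moves.

- It can give $\bar c$ to $c.z.E$. Then $c.\bar e$ and the prefixes on $y$ can be erased by (W4), and $a.\bar z$ together with $z.E$ behaves as $a.E$. The result is weakly bisimilar to one of the six processes displayed above.
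- If $1,2\in w$, it can give $\bar c$ to $c.\bar e$. The result is weakly bisimilar to $\bar e$ if $3\in w$, and to $a\mid\bar e$ otherwise.

By (W1) and (W2), we obtain in turn

$$\begin{aligned}
P_{123}&\approx\tau.\bar e\approx\bar e, &
P_{12}&\approx a.\bar e+\tau.R+\tau.(a\mid\bar e)=U,\\
P_{23}&\approx a.\bar e+\tau.U\approx U, &
P_{2}&\approx a.U+\tau.V\approx V,\\
P_{1}&\approx\bar b.U+\tau.\bar b.R=D, &
P&\approx a.D+\bar b.V+\tau.B.
\end{aligned}$$

The process $Q$ has two moves. Its $\tau$-move leaves $c.P_1$ without a partner, so it leads to a process weakly bisimilar to $B$. Its $a$-move leads to an internal choice between processes weakly bisimilar to $P_1$ and to $\bar b.R$. This choice is weakly bisimilar to $\tau.D+\tau.\bar b.R$, and hence to $D$ by (W2). Therefore

$$Q\approx a.D+\tau.B.$$

The extra summand $\bar b.V$ of $P$ is matched by $\tau.B\xrightarrow{\tau}B\xrightarrow{\bar b}V$. So $P\approx Q$.

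Now replace $b$ by $a$. In $P\{a/b\}$, prefixes $1$ and $2$ communicate. Communications on $y$ and $c$ then enable $\bar e$.

In $Q\{a/b\}$, the only internal move gives $\bar c$ to the last component. The only internal move after that is the communication on $a$, which yields

$$(\nu xc)\big(\bar x\mid c.P_1\{a/b\}\mid a.E\big).$$

This process has no internal move, and none of the three states offers $\bar e$. Hence $P\{a/b\}\not\approx Q\{a/b\}$. ∎

**Proof of Proposition 7.2.** Call the two processes $P$ and $Q$, and let $S={!\bar a}\mid\bar b.{!a}$. Up to $\equiv$, both have an $\bar a$-loop, an $a$-move to $S$ and a $\tau$-move to $S$. The only other move is

$$P\xrightarrow{\bar b}{!\bar a}\mid a\mid{!a}\equiv{!\bar a}\mid{!a},$$

which is matched by $Q\xrightarrow{\tau}\equiv S\xrightarrow{\bar b}{!\bar a}\mid{!a}$. So $P\approx Q$.

After the substitution, $P\{a/b\}\xrightarrow{\tau}\equiv{!\bar a}\mid{!a}$, which can input twice on $a$. Every input or $\tau$-move of $Q\{a/b\}$ leads, up to $\equiv$, to ${!\bar a}\mid\bar a.{!a}$, which has neither kind of move. So only $P\{a/b\}$ has the weak trace $a\,a$. ∎

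**Proof of Proposition 7.3.** Let $P^\circ$ be $P$ with all $\tau$-prefixes deleted and their continuations kept. The pairs $(P,P^\circ)$ form a weak bisimulation:

- Firing a $\tau$-prefix leaves $P^\circ$ unchanged.
- Every other move of $P$ is a move of $P^\circ$.
- Every move of $P^\circ$ is available in $P$ after firing some $\tau$-prefixes.

Also $(P\sigma)^\circ=P^\circ\sigma$. It therefore suffices to treat processes without $\tau$-prefixes.

For such a process, the number of prefixes equals the length of its longest weak trace, and so is invariant under $\approx$. A visible transition decreases this number by $1$, and a $\tau$-transition decreases it by $2$. A weak answer to a transition must therefore be a single transition with the same label. Thus $\approx$ is a strong bisimulation on these processes, and Theorem 6.3 gives closure under substitution.

Congruence follows, since $\approx$ is preserved by output prefix, $\tau$-prefix and parallel composition, and closure under substitution gives preservation by input prefix. ∎
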